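\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{assA}{Assumption (A)}
\newtheorem*{assT}{Assumption (T)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\et}{\boldsymbol{\varepsilon}_{2t}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vect}{vec}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\diag}{diag}

\title{Testing strong exogeneity in proxy SVARs\\ without identification conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The strong exogeneity test of Keweloh and Wang (2026) comes in two versions. One needs a rank condition, and the other is robust to weak identification but conservative. This paper constructs a single test that has uniformly correct asymptotic size without any identification condition, rejects whenever the robust version does, and is asymptotically equivalent to the standard version under identification. It also determines the exact worst-case null distribution of the unrestricted $J$-statistic. With $k$ moments this is the equal mixture of $\chi^2_{k-1}$ and $\chi^2_k$, so the standard critical value is not uniformly valid and the robust one is too large. Some conservativeness under weak identification cannot be avoided: a test that is exact along every null sequence has almost trivial power against certain alternatives that the robust test detects with probability close to one.
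\end{abstract}

\noindent{\it Keywords:} Proxy SVAR, exogeneity test, weak identification, conditional inference\\
{\it JEL Codes:} C12, C32, C36

\section{Introduction}

A structural VAR with a single proxy is just-identified, so the orthogonality of the proxy to the non-target shocks has no testable content. Bruns and Keweloh (2024) obtain testable restrictions by strengthening orthogonality to mean independence. Keweloh and Wang (2026), henceforth KW, build such restrictions from powers of the candidate target shock, which they call internal synthetic proxies (ISPs). With $n$ variables and powers up to $L$, they have
\[
k=L(n-1)\ \text{moments},\qquad q=n-1\ \text{parameters},\qquad d=k-q\ \text{over-identifying restrictions}.
\]

The main result of KW (their Proposition 1) is that the $J$-statistic is asymptotically $\chi^2_d$ for a fixed data generating process (DGP) with a Jacobian of full rank. For weak identification, they compare the continuously updated statistic with a $\chi^2_k$ quantile. This is the projection test of Stock and Wright (2000). They show that it is valid under conditional homoskedasticity when the population moments drift to zero at rate $T^{-1/2}$ (their Proposition 4). The researcher therefore has to choose between a test whose size is unknown and a test that gives up $q$ degrees of freedom even when the proxy is strong.

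The main contribution of this paper is a test that makes this choice unnecessary (Proposition~\ref{prop:main}). Its asymptotic size is controlled uniformly over a class with no condition on relevance, non-Gaussianity, rank, drift rates or conditional homoskedasticity. It rejects in every sample in which the projection test rejects. It is asymptotically equivalent to the standard test whenever the identification strength is of larger order than $T^{-1/4}$, and this exponent is the best possible. A small addition makes it consistent against every fixed violation of strong exogeneity (Proposition~\ref{prop:omni}).

The second contribution is to settle the two stronger statements that one might hope for. The first is that the $\chi^2_d$ critical value is valid whatever the identification strength. This is false, and we find the correct replacement: when the impact direction is unrestricted, the least favorable null distribution is exactly $\frac12\chi^2_{k-1}+\frac12\chi^2_k$, for all $n$ and $L$ (Proposition~\ref{prop:sharp}). For $n=6$ and $L=3$, the standard 10\% test has asymptotic size 35\%. The second is that some test improves on projection and is exact along every null sequence. This is false as well (Proposition~\ref{prop:imposs}).

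These results belong to the literature on inference with weakly identified nuisance parameters. In linear IV models, the reduced degrees of freedom are valid under homoskedasticity or a Kronecker covariance structure and can be refined by conditioning (Guggenberger et al., 2012, 2019, 2024; Hoekstra and Windmeijer, 2026). Inoue et al.\ (2025) state a $\chi^2_d$ bound for nonlinear moments under high-level conditions. Proposition~\ref{prop:cone} below shows that no such bound holds for the ISP statistic. For linear IV with a general covariance, Moreira et al.\ (2026) use the $\chi^2_k$ bound. The two-step tests of Chaudhuri and Zivot (2011) and D.~Andrews (2017), which are related to Berger and Boos (1994), combine robustness with efficiency under strong identification. To our knowledge, they are not guaranteed to reject whenever projection does. Andrews and Mikusheva (2016b) improve on projection when the null is a known manifold of bounded curvature.

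Several ingredients are taken from earlier work. The conditioning device is that of Andrews and Mikusheva (2016a), who extend Moreira (2003). Mixing two statistics with a conditional weight follows I.~Andrews (2016), and the rate $T^{-1/4}$ is familiar from Antoine and Renault (2009). Dovonon and Renault (2013) show that a vanishing Jacobian leads to over-rejection. In their model, the limit is $\frac12\chi^2_{k-1}+\frac12\chi^2_k$ with one parameter and lies between $\chi^2_d$ and $\chi^2_k$ with several. Our lower bound uses their mechanism. What is new in Proposition~\ref{prop:sharp} is that the mixture bounds every identification regime and is approached in every dimension. The poor power of similar tests in other irregular problems is studied by D.~Andrews (2012) and Bei and Navjeevan (2026).

Section~\ref{sec:int} sets up the problem and explains its geometry. Section~\ref{sec:sharp} derives the least favorable distribution, Section~\ref{sec:test} develops the new test, and Section~\ref{sec:con} concludes. Technical assumptions and all proofs are in the Appendix. We write $F_j$ for the $\chi^2_j$ distribution function and set $F_*:=(F_{k-1}+F_k)/2$. For $\alpha\in(0,1)$, the $(1-\alpha)$-quantiles of $F_d$, $F_*$ and $F_k$ are $c_d<c_*<c_k$. The symbol $\Pr_\xi$ denotes probability over $\xi\sim N(0,I_k)$ with everything else held fixed, and $\Rightarrow$ denotes weak convergence.

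\section{The intuition of testing without identification}\label{sec:int}

We observe a scalar proxy $z_t$ and a VAR in $n\ge2$ variables,
\[
y_t=\nu+\sum_{i=1}^pA_iy_{t-i}+u_t,\qquad \E[u_t]=0,\qquad \E[u_tu_t']=\Sigma_u .
\]
A candidate impact direction of the target shock is a unit vector $b$. We complete it to an orthogonal matrix $\theta=(b,R')\in O(n)$, where $R$ is $q\times n$. The internal proxy is
\[
z_t^*(\theta):=a'u_t,\qquad a:=\Sigma_u^{-1}b\big/(b'\Sigma_u^{-1}b)^{1/2}.
\]
For $L\ge2$, the ISP moments and their mean under a DGP $P$ are
\[
g_t(\theta):=\big(z_t,\,z_t^*(\theta)^2,\ldots,z_t^*(\theta)^L\big)'\otimes Ru_t\in\R^k,\qquad \psi_P(\theta):=\E[g_t(\theta)].
\]
The parameter space $\Theta$ consists of all $\theta$ for which $b$ lies in a given nonempty, closed and symmetric set of directions. The leading case is the unrestricted one, $\Theta=O(n)$. The compact parameter set $\mathcal B$ of KW corresponds to $b\propto(1,\beta')'$ with $\beta\in\mathcal B$.

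\begin{assA}
There is $\theta_0=(b_0,R_0')\in\Theta$ such that $\E[R_0u_t\mid z_t^*(\theta_0),z_t]=0$.
\end{assA}

KW write $u_t=B_0\varepsilon_t$, with target shock $\varepsilon_{1t}$ and non-target shocks $\et$. They call $z_t=f(\varepsilon_{1t},v_t)$ strongly exogenous if $\E[\et\mid\varepsilon_{1t},v_t]=0$. This implies (A), because at the true direction $z_t^*$ is the standardized target shock and $R_0u_t$ is a linear function of $\et$. Conversely, (A) yields such a representation with $v_t=z_t-\E[z_tz_t^*]z_t^*$. Hence (A) is the observable content of strong exogeneity. Relevance is not assumed.

Let $\cP$ be the class of DGPs that satisfy the stability, moment and nonsingularity conditions in Assumption (T) of the Appendix. Let $\cP_0\subset\cP$ be the subclass satisfying (A). It is contained in the subclass $\cP_m$ for which $\psi_P$ has a zero in $\Theta$.

Hats indicate that $u_t$ and $\omega=\vect(\Sigma_u)$ are replaced by the least squares residuals and their sample covariance. Let $Y_t=(1,y_t',\ldots,y_{t-p+1}')'$ and $\hat\Gamma=T^{-1}\sum_tY_{t-1}Y_{t-1}'$. The orthogonalized moments of KW are
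\begin{equation}\label{eq:ghat}
\hat g_t^\perp(\theta)=\hat g_t(\theta)-\frac1T\sum_{s=1}^T\frac{\partial\hat g_s(\theta)}{\partial u'}\,\big(Y_{s-1}'\hat\Gamma^{-1}Y_{t-1}\big)\hat u_t+\frac1T\sum_{s=1}^T\frac{\partial\hat g_s(\theta)}{\partial\omega'}\vect(\hat u_t\hat u_t'-\hat\Sigma_u),
\end{equation}
and their centered population counterpart is
\begin{equation}\label{eq:gperp}
g_t^\perp(\theta)=g_t(\theta)-\psi_P(\theta)-\E\Big[\frac{\partial g_t(\theta)}{\partial u'}\Big]u_t+\E\Big[\frac{\partial g_t(\theta)}{\partial\omega'}\Big]\vect(u_tu_t'-\Sigma_u).
\end{equation}
Set $\Omega_P(\theta,\vartheta):=\E[g_t^\perp(\theta)g_t^\perp(\vartheta)']$, and let $\hat\Omega_T(\theta,\vartheta)$ be the sample covariance of $\hat g_t^\perp(\theta)$ and $\hat g_t^\perp(\vartheta)$. We abbreviate $\Omega(\theta,\theta)$ to $\Omega(\theta)$. The objects of interest are
\[
\cG_T(\theta):=\frac1{\sqrt T}\sum_{t=1}^T\hat g_t(\theta),\qquad Q_T(\theta):=\cG_T(\theta)'\hat\Omega_T(\theta)^{-1}\cG_T(\theta),\qquad J_T:=\min_{\theta\in\Theta}Q_T(\theta).
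\]
The objective $Q_T$ depends on $\theta$ only through $\pm b$. At $b\propto(1,\beta')'$ it is the continuous updating objective of KW, since the two moment vectors differ by a nonrandom invertible matrix.\footnote{An uncentered covariance estimator replaces $Q_T$ by $Q_T/(1+Q_T/T)\le Q_T$, so the dominance result below also covers that version of the projection test. If $\hat\Omega_T(\theta)$ is singular for some $\theta$, we set $J_T=0$ and do not reject. The probability of this event vanishes uniformly over $\cP$.} The standard test rejects if $J_T>c_d$, and the projection test rejects if $J_T>c_k$.

To see what separates these critical values, take any continuous function $\cG:\Theta\to\R^k$ and any continuous covariance kernel $\Omega$ with $\Omega(\theta)$ nonsingular. As in Andrews and Mikusheva (2016a), fix $\vartheta\in\Theta$, put $\xi_\vartheta:=\Omega(\vartheta)^{-1/2}\cG(\vartheta)$, and ask what the statistic would have been had this vector taken the value $\xi$:
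\begin{equation}\label{eq:cond}
\begin{aligned}
\cG_\vartheta(\theta;\xi)&:=\cG(\theta)+\Omega(\theta,\vartheta)\Omega(\vartheta)^{-1/2}(\xi-\xi_\vartheta),\\
J_\vartheta(\xi)&:=\min_{\theta\in\Theta}\big\|\Omega(\theta)^{-1/2}\cG_\vartheta(\theta;\xi)\big\|^2 .
\end{aligned}
\end{equation}
Then $J_\vartheta(\xi_\vartheta)$ is the observed statistic, and the choice $\theta=\vartheta$ gives $J_\vartheta(\xi)\le\|\xi\|^2$. The function $J_\vartheta^{1/2}$ is 1-Lipschitz, because the correlation matrix $\Omega(\theta)^{-1/2}\Omega(\theta,\vartheta)\Omega(\vartheta)^{-1/2}$ has operator norm at most one. If $\cG$ is Gaussian with kernel $\Omega$ and $\E[\cG(\vartheta)]=0$, then $\cG_\vartheta(\cdot\,;0)$ is uncorrelated with $\cG(\vartheta)$, so that
\begin{equation}\label{eq:indep}
\xi_\vartheta\sim N(0,I_k)\ \text{ is independent of the function }J_\vartheta(\cdot).
\end{equation}

By the Lipschitz property, $J_\vartheta(\xi)$ is at most the squared distance from $\xi$ to the zero set of $J_\vartheta$. Under strong identification this set is locally a $q$-dimensional plane, which gives $\chi^2_d$. The projection test uses only the fact that the set contains the origin. The next two lemmas show that, under strong exogeneity, it always does at least as well as a half-line.

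\begin{lemma}\label{lem:half}
Suppose that $\Omega(\theta,\vartheta)$ is singular for some $\theta$ that is joined to $\vartheta$ by a path in $\Theta$. Then $\Pr_\xi(J_\vartheta(\xi)\le x)\ge F_*(x)$ for all $x$.
\end{lemma}

\begin{lemma}\label{lem:sing}
Let $P\in\cP_0$. If $b'\Sigma_u^{-1}b_0=0$, then $\Omega_P(\theta,\theta_0)$ is singular.
\end{lemma}

The proofs are in Appendix~\ref{app:proof}. The reason for Lemma~\ref{lem:sing} is that such a candidate $b$ counts the true target shock among its non-target shocks. One of its moments is then $z_t\varepsilon_{1t}$, which under (A) is uncorrelated with all moments at the true value.

\section{Least favorable distribution of the strong exogeneity test}\label{sec:sharp}

This section determines the best critical value that does not depend on the data.

\begin{proposition}\label{prop:sharp}
Let $\Theta=O(n)$. For all $n\ge2$, $L\ge2$ and $x\ge0$,
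\[
\lim_{T\to\infty}\ \sup_{P\in\cP_0}\Pr(J_T>x)=1-\tfrac12F_{k-1}(x)-\tfrac12F_k(x).
\]
Hence the test $\mathbf 1\{J_T>c\}$ has asymptotic size at most $\alpha$ if and only if $c\ge c_*$.
\end{proposition}
\begin{proof}See Appendix~\ref{app:proof}.\end{proof}

The upper bound needs $\Theta$ to be large enough. If $\Theta$ contains only the true direction, the limit is $\chi^2_k$. The lower bound comes from the following family of DGPs.

\begin{proposition}\label{prop:cone}
Let $u_t=(\varepsilon_{1t},\et')'$ and $z_t=\rho_T\varepsilon_{1t}+(1-\rho_T^2)^{1/2}v_t$, where $\varepsilon_{1t}$, $v_t$ and $\et$ are independent, $\varepsilon_{1t}$ and $v_t$ are standard normal, and $\et$ has a fixed law with mean zero and covariance $I_q$. Suppose that these DGPs belong to $\cP$, that $I_n$ is interior to $\Theta$, and that
\[
\Phi(x):=\E[(x'\et)^2\et]\neq0\quad\text{for all }x\ne0 .
\]
If $T^{1/2}\rho_T\to\infty$ and $T^{1/4}\rho_T\to0$, then
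\[
J_T\ \Rightarrow\ \chi^2_d+\dist^2\big(N,\Phi(\R^q)\big),
\]
where $N\sim N(0,I_q)$ is independent of the first term.
\end{proposition}
\begin{proof}See Appendix~\ref{app:proof}.\end{proof}

These DGPs are strongly exogenous and conditionally homoskedastic, and their first-stage $F$-statistic diverges. They lie between the two regimes studied by KW. If the non-target shocks are mutually independent and skewed, $\Phi(\R^q)$ is an orthant, and the statistic has a Binomial$(q,\frac12)$ number of extra degrees of freedom. Co-skewness among the non-target shocks can shrink the cone toward a half-line, which gives $F_*$.

Table~\ref{tab} evaluates the limiting formulas at the dimensions of the simulations and of the oil market application in KW. For fixed $L$, the size of the standard test tends to one as $n\to\infty$, because $k-d$ grows like $n$ and the standard deviations grow like $\sqrt n$.

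\begin{table}[ht]
\centering
\caption{Asymptotic behavior of fixed critical values, $L=3$ and $\alpha=0.10$}\label{tab}
\smallskip
\begin{tabular}{cccccc}
\toprule
$n$ & $c_d$ & $c_*$ & $c_k$ & \shortstack{Size of the\\ standard test} & \shortstack{Null rejection rate of the projection\\ test under strong identification}\\
\midrule
3 & 7.8 & 10.0 & 10.6 & 0.21 & 0.031\\
6 & 16.0 & 21.7 & 22.3 & 0.35 & 0.014\\
\bottomrule
\end{tabular}
\end{table}

\section{Weak proxy and non-conservative robust test}\label{sec:test}

By Proposition~\ref{prop:sharp}, a fixed critical value recovers only about half a degree of freedom. This section recovers all $q$ of them.

\subsection{The test}

Apply \eqref{eq:cond} to $(\cG_T,\hat\Omega_T)$. For each candidate $\theta$, measure the failure of the $\chi^2_d$ bound by
\[
\Delta_\theta:=\sup_{x\in\R}\big[F_d(x)-\Pr\nolimits_\xi(J_\theta(\xi)\le x)\big]\in[0,1].
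\]
Given a nonrandom $\ell_T\in(0,1]$, define
\[
S_\theta(\xi):=(1-\lambda_\theta)J_\theta(\xi)+\lambda_\theta\|\xi\|^2,\qquad\lambda_\theta:=\ell_T\Delta_\theta ,
\]
and let $c(\theta)$ be the $(1-\alpha)$-quantile of $S_\theta(\xi)$ under $\Pr_\xi$. For a cap $\bar c>c_d$, write $\clip(x):=\min\{\max\{x,c_d\},\bar c\}$ and set $t_\theta:=\clip(c(\theta)+\Delta_\theta)$. The test is\footnote{The law of $S_\theta(\xi)$ has connected support and varies continuously with $\theta$. Thus $t_\theta$ is continuous and $\varphi_T$ is measurable.}
\begin{equation}\label{eq:test}
\varphi_T:=\mathbf 1\big\{(1-\lambda_\theta)J_T+\lambda_\theta Q_T(\theta)>t_\theta\ \text{ for all }\theta\in\Theta\big\}.
\end{equation}
The left-hand side of the inequality is $S_\theta(\xi_\theta)$. At a candidate where the $\chi^2_d$ bound holds, $\Delta_\theta=0$ and $J_T$ is compared with $c_d$. Where the bound fails, the critical value rises, but $Q_T(\theta)$ receives positive weight. Such a candidate can therefore block a rejection only if it fits the data. Adding $\Delta_\theta$ to the quantile protects against atoms in the conditional distribution.

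To measure identification, let
\[
\theta[x]:=\theta\exp\begin{pmatrix}0&-x'\\x&0\end{pmatrix},\quad x\in\R^q,\qquad G_P(\theta):=\frac{\partial\psi_P(\theta[x])}{\partial x'}\Big|_{x=0}.
\]
The map $\theta\mapsto\theta[x]$ rotates $b$ by the angle $\|x\|$. Let $e(\theta)$ be the angular distance from $b$ to the excluded directions, capped at one, so that $e\equiv1$ if $\Theta=O(n)$. With $\sigma_{\min}$ denoting the smallest singular value, define
\[
\sigma_P(\theta):=\min\{\sigma_{\min}(G_P(\theta)),e(\theta)\},\qquad
\eta_T(P):=\sqrt T\,\inf_{\theta\in\Theta}\big\{\|\psi_P(\theta)\|+\sigma_P(\theta)^2\big\}.
\]
Thus $\eta_T$ is large if the Jacobian is well conditioned wherever the moments nearly hold. The moments may have no solution or several.

\begin{proposition}\label{prop:main}
Consider either of the following specifications:
\begin{enumerate}[label=(\alph*),nosep]
\item $\Theta$ and $\ell_T\in(0,1]$ are arbitrary, $\bar c=c_k$, and $\mathcal N=\cP_m$;
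\item $\Theta=O(n)$, $\ell_T\to0$, $\bar c=c_*$, and $\mathcal N=\cP_0$.
\end{enumerate}
Then the test \eqref{eq:test} has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\displaystyle\limsup_{T\to\infty}\sup_{P\in\mathcal N}\Pr(\varphi_T=1)\le\alpha$.
\item In every sample, $\mathbf 1\{J_T>\bar c\}\le\varphi_T\le\mathbf 1\{J_T>c_d\}$.
\item Along every sequence $P_T\in\cP$ with $\ell_T\,\eta_T(P_T)^2\to\infty$, whether or not it satisfies the null, $\Pr(J_T>c_d+\epsilon,\ \varphi_T=0)\to0$ for every $\epsilon>0$.
\end{enumerate}
\end{proposition}
\begin{proof}See Appendix~\ref{app:proof}.\end{proof}

\begin{corollary}\label{cor}
Let $P_T\in\mathcal N$, and let $\theta_T$, with first column $b_T$, be a zero of $\psi_{P_T}$ with $\inf_Te(\theta_T)>0$. Suppose that, for some $s_T>0$,
\begin{equation}\label{eq:sT}
\|\psi_{P_T}(\theta)\|\ge s_T\|Rb_T\|\ \text{ for all }\theta\in\Theta,\qquad \ell_T\,Ts_T^4\to\infty .
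\end{equation}
Then $J_T\Rightarrow\chi^2_d$ and $\Pr(\varphi_T=1)\to\alpha$. Moreover, $\varphi_T=\mathbf 1\{J_T>c_d\}$ with probability tending to one, under $P_T$ and under every contiguous sequence of alternatives.
\end{corollary}
\begin{proof}See Appendix~\ref{app:proof}.\end{proof}

Under the null, the first block of $\psi_{P_T}(\theta)$ is $\pm\|\E[z_tu_t]\|Rb_T$, so the inequality in \eqref{eq:sT} always holds with $s_T=\|\E[z_tu_t]\|$. The corollary therefore covers every fixed null DGP in $\cP$ with a relevant proxy and an interior true value, provided $\ell_TT\to\infty$. It also covers an irrelevant proxy if the ISP moments have a unique interior solution $\pm b_0$ with a Jacobian of full rank.

With $\ell_T=1$, version (a) involves no tuning sequence and matches the standard test whenever $T^{1/4}s_T\to\infty$. No valid test can do so for all $s_T=T^{-\gamma}$ with a given $\gamma>1/4$, since the standard test then over-rejects by Proposition~\ref{prop:cone}. Version (b) also dominates the best fixed critical value. The cost is the factor $\ell_T$ in \eqref{eq:sT}, which may vanish arbitrarily slowly.

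By part (ii), the quantities $\Delta_\theta$ and $c(\theta)$ need to be simulated only if $c_d<J_T\le\bar c$. In the two main applications of KW, the continuously updated statistics are 8.30 with $d=10$ and 5.34 with $d=8$. The new test therefore does not reject at conventional levels either.

\subsection{Consistency against all violations}

Finitely many moments cannot detect every violation of (A). This can be repaired with a statistic of the type of Bierens (1982), used as a power enhancement component in the sense of Fan et al.\ (2015). Let
\[
W_T:=\min_{\theta\in\Theta}\frac1{T^2}\sum_{s,t=1}^T\hat u_s'R'R\hat u_t\exp\Big\{-\tfrac12\big(\hat z_s^*(\theta)-\hat z_t^*(\theta)\big)^2-\tfrac12(z_s-z_t)^2\Big\}
\]
and $\varphi_T^+:=\max\{\varphi_T,\mathbf 1\{TW_T>\log T\}\}$.

\begin{proposition}\label{prop:omni}
Along every sequence in $\cP_0$, and along every sequence contiguous to one, $\Pr(\varphi_T^+\neq\varphi_T)\to0$. For every fixed $P\in\cP\setminus\cP_0$, $\Pr(\varphi_T^+=1)\to1$.
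\end{proposition}
\begin{proof}See Appendix~\ref{app:proof}.\end{proof}

\subsection{Limits of exact inference}

When \eqref{eq:sT} fails, the null rejection probability of $\varphi_T$ can stay below $\alpha$. The last result shows that every valid test that dominates projection is conservative along some null sequence.

\begin{proposition}\label{prop:imposs}
Let $\Theta=O(n)$. Let $\phi_T$ be any tests, possibly randomized, such that $\E[\phi_T]\to\alpha$ along every sequence in $\cP_0$. Then for every $\epsilon>0$ there is a sequence in $\cP$ along which
\[
\liminf_{T\to\infty}\E[\phi_T]\le\alpha+\epsilon\qquad\text{and}\qquad\liminf_{T\to\infty}\Pr(J_T>c_k)\ge1-\epsilon .
\]
\end{proposition}
\begin{proof}See Appendix~\ref{app:proof}.\end{proof}

\section{Conclusion}\label{sec:con}

Strong exogeneity can be tested with uniformly correct size and with no asymptotic loss of power under identification. This requires a critical value that depends on the data, since the best fixed one is the quantile of $\frac12\chi^2_{k-1}+\frac12\chi^2_k$. The proposed test is never less powerful than the projection test, and no test with this property is exact along all null sequences. The results are asymptotic and keep the i.i.d.\ innovations assumed by KW. Finite-sample behavior and the numerical cost of the nested minimization in \eqref{eq:test} are not studied here.

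\section*{References}
\begingroup\small
\setlength{\parindent}{-1.5em}\setlength{\leftskip}{1.5em}\setlength{\parskip}{2pt}
\noindent\hspace{-1.5em}Andrews, D.\,W.\,K. (2012). Similar-on-the-boundary tests for moment inequalities exist, but have poor power. Cowles Foundation Discussion Paper 1815R.

Andrews, D.\,W.\,K. (2017). Identification-robust subvector inference. Cowles Foundation Discussion Paper 2105.

Andrews, I. (2016). Conditional linear combination tests for weakly identified models. \emph{Econometrica} 84.

Andrews, I. and A. Mikusheva (2016a). Conditional inference with a functional nuisance parameter. \emph{Econometrica} 84.

Andrews, I. and A. Mikusheva (2016b). A geometric approach to nonlinear econometric models. \emph{Econometrica} 84.

Antoine, B. and E. Renault (2009). Efficient GMM with nearly-weak instruments. \emph{Econometrics Journal} 12.

Bei, X. and M. Navjeevan (2026). Inference under first-order degeneracy. arXiv:2602.07377.

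Berger, R.\,L. and D.\,D. Boos (1994). P values maximized over a confidence set for the nuisance parameter. \emph{Journal of the American Statistical Association} 89.

Bierens, H.\,J. (1982). Consistent model specification tests. \emph{Journal of Econometrics} 20.

Bruns, M. and S.\,A. Keweloh (2024). Testing for strong exogeneity in proxy-VARs. \emph{Journal of Econometrics} 245.

Chaudhuri, S. and E. Zivot (2011). A new method of projection-based inference in GMM with weakly identified nuisance parameters. \emph{Journal of Econometrics} 164.

Dovonon, P. and E. Renault (2013). Testing for common conditionally heteroskedastic factors. \emph{Econometrica} 81.

Fan, J., Y. Liao and J. Yao (2015). Power enhancement in high-dimensional cross-sectional tests. \emph{Econometrica} 83.

Guggenberger, P., F. Kleibergen, S. Mavroeidis and L. Chen (2012). On the asymptotic sizes of subset Anderson--Rubin and Lagrange multiplier tests in linear instrumental variables regression. \emph{Econometrica} 80.

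Guggenberger, P., F. Kleibergen and S. Mavroeidis (2019). A more powerful subvector Anderson Rubin test in linear instrumental variables regression. \emph{Quantitative Economics} 10.

Guggenberger, P., F. Kleibergen and S. Mavroeidis (2024). A powerful subvector Anderson--Rubin test in linear instrumental variables regression with conditional heteroskedasticity. \emph{Econometric Theory} 40.

Hoekstra, J. and F. Windmeijer (2026). Best feasible conditional critical values for a more powerful subvector Anderson--Rubin test. arXiv:2601.17843.

Inoue, A., \`O. Jord\`a and G.\,M. Kuersteiner (2025). Uniform validity of the subset Anderson--Rubin test under heteroskedasticity and nonlinearity. arXiv:2507.01167.

Keweloh, S.\,A. and S. Wang (2026). Testing strong exogeneity in proxy SVARs with internal synthetic proxies. arXiv preprint, October 2026.

Moreira, M.\,J. (2003). A conditional likelihood ratio test for structural models. \emph{Econometrica} 71.

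Moreira, M.\,J., W.\,K. Newey and M. Sharifvaghefi (2026). An algebraic approach to continuously updating GMM: Estimation and inference. arXiv:2609.36445.

Stock, J.\,H. and J.\,H. Wright (2000). GMM with weak identification. \emph{Econometrica} 68.

van der Vaart, A.\,W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\par\endgroup

\appendix
\section{Appendix}
\subsection{Technical assumptions}

Fix $\delta>0$ and $K>1$. The class $\cP$ consists of all DGPs that satisfy the following conditions.

\begin{assT}
\begin{enumerate}[label=(\roman*)]
\item The VAR is stationary, $\|\nu\|\le K$, and the companion matrix $\mathbf A$ satisfies $\|\mathbf A^j\|\le K(1-1/K)^j$ for all $j\ge1$.
\item The vectors $w_t=(u_t',z_t)'$ are i.i.d., and $\E\|u_t\|^{(2+\delta)(L+1)}+\E|z_t|^{(2+\delta)(L+1)/L}\le K$.
\item The eigenvalues of $\Sigma_u$ and of $\Omega_P(\theta)$, $\theta\in\Theta$, are at least $1/K$.
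\end{enumerate}
\end{assT}

These are uniform versions of Assumption (T1) of KW, of their sufficient moment conditions for (T2)(iv), and of the nonsingularity in (T2-W)(ii). Let $P^0$ be Gaussian white noise, that is, $y_t=u_t$ and $w_t\sim N(0,I_{n+1})$. By \eqref{eq:herm} below, $\Omega_{P^0}(\theta)$ is constant and nonsingular. We take $K$ so large that $P^0$ satisfies (T) with $K/2$ in place of $K$. This is used only for the lower bound in Proposition~\ref{prop:sharp} and for Proposition~\ref{prop:imposs}.

Along a sequence $P_T$ we write $\psi_T$, $\Omega_T$ and $G_T$ for the population objects. The letter $C$ denotes a finite constant that may change from line to line.

\begin{lemma}\label{lem:approx}
The functions $\psi_P$ and their first two derivatives, and the kernels $\Omega_P$, are bounded uniformly over $\cP$. Let $P_T\in\cP$. Every subsequence has a further subsequence along which the pairs $(\cG_T,\hat\Omega_T)$ can be realized on one probability space, together with continuous Gaussian processes $\cG_T^\circ$ with mean $\sqrt T\psi_T$ and kernel $\Omega_T$, such that almost surely:
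\begin{enumerate}[label=(\roman*)]
\item $\cG_T-\cG_T^\circ\to0$ and $\hat\Omega_T-\Omega_T\to0$ uniformly.
\item $\cG_T-\sqrt T\psi_T$ and $\hat\Omega_T$ are bounded and Lipschitz, uniformly in large $T$.
\item Suppose $\psi_T(\theta_T)=0$, and let $\xi^\circ$ and $J^\circ(\cdot)$ be the objects in \eqref{eq:cond} for $(\cG_T^\circ,\Omega_T)$ at $\vartheta=\theta_T$. Then $\xi^\circ$ is bounded, $\xi_{\theta_T}-\xi^\circ\to0$, and $J_{\theta_T}(\cdot)-J^\circ(\cdot)\to0$ uniformly on bounded sets. In particular, $J_T-J^\circ(\xi^\circ)\to0$.
\end{enumerate}
\end{lemma}

\subsection{Proofs of the main results and lemmata}\label{app:proof}

To prove a limit, or to bound a limit superior of suprema over a class, it suffices to consider subsequences of arbitrary sequences in that class. We therefore use the realization in Lemma~\ref{lem:approx} without further comment. Constants may depend on the sample point.

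\begin{proof}[Proof of Lemma~\ref{lem:half}]
Let $\mathcal Z:=\{\xi:J_\vartheta(\xi)=0\}$. We first show that $\mathcal Z$ meets every sphere centered at the origin. Let $\theta(s)$, $s\in[0,1]$, be the path, with $\theta(0)=\vartheta$, and write $\cG_\vartheta(\theta(s);\xi)=h(s)+B(s)\xi$. The functions $h$ and $B$ are continuous, $h(0)=0$, and $B(0)$ is nonsingular. Let $s^*>0$ be the first point at which $B$ is singular. On $[0,s^*)$, the curve $\xi(s):=-B(s)^{-1}h(s)$ is continuous, lies in $\mathcal Z$ and starts at the origin. If it is unbounded, the claim follows. Otherwise it has a limit point $\xi^*$ as $s\uparrow s^*$, and $h(s^*)+B(s^*)\xi^*=0$. The curve then attains every norm below $\|\xi^*\|$. The set $\xi^*+\ker B(s^*)\subset\mathcal Z$ attains every norm from $\|\xi^*\|$ upward.

Now fix $x>0$ and condition on $\|\xi\|^2=r>x$. Choose $\zeta\in\mathcal Z$ with $\|\zeta\|^2=r-x$. Then $J_\vartheta(\xi)\le\|\xi-\zeta\|^2$, and
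\[
\|\xi-\zeta\|^2\le x\iff\xi'\zeta/\|\zeta\|\ge\sqrt{r-x}.
\]
By rotation invariance, this event has the same conditional probability as $\{\xi_1\ge\sqrt{r-x}\}$, which is the event $\{D\le x\}$ for $D:=\|\xi\|^2-\max\{\xi_1,0\}^2$. If $r\le x$, then $J_\vartheta(\xi)\le x$ and $D\le x$ both hold. Hence $\Pr_\xi(J_\vartheta(\xi)\le x)\ge\Pr_\xi(D\le x)$. Conditioning on the sign of $\xi_1$ shows that $D$ has distribution function $F_*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sing}]
Write $X_t:=z_t^*(\theta_0)=a_0'u_t$ and $r_t:=R_0u_t$. We compute \eqref{eq:gperp} at $\theta_0$. For the block $X_t^ir_t$, $i\ge2$, Assumption (A) gives
\[
\E[\partial(X_t^ir_t)/\partial u']=i\,\E[X_t^{i-1}r_t]a_0'+\E[X_t^i]R_0=\E[X_t^i]R_0 .
\]
The derivative of $a_0$ with respect to $\Sigma_u$ in the direction $u_tu_t'-\Sigma_u$ is
\[
-\Sigma_u^{-1}u_tX_t+\tfrac12(X_t^2+1)a_0 .
\]
The last term of \eqref{eq:gperp} is this vector premultiplied by $i\,\E[X_t^{i-1}r_tu_t']$. That matrix annihilates $a_0$, since $\E[X_t^ir_t]=0$. The variables $X_t$ and $r_t$ are uncorrelated and form an invertible linear transformation of $u_t$, so $\Sigma_u^{-1}=a_0a_0'+R_0'\E[r_tr_t']^{-1}R_0$. The blocks of $g_t^\perp(\theta_0)$ are therefore
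\begin{equation}\label{eq:IF}
(z_t-\E z_t)r_t\qquad\text{and}\qquad(X_t^i-\E X_t^i)r_t-iX_t\,\E[X_t^{i-1}r_tr_t']\,\E[r_tr_t']^{-1}r_t,\quad i=2,\ldots,L.
\end{equation}
Hence $\E[g_t^\perp(\theta_0)\mid X_t,z_t]=0$.

If $b'a_0=0$, then $a_0=R'v$ for some $v\ne0$. Premultiplying the first block of $g_t^\perp(\theta)$ by $v'$ gives $(z_t-\E z_t)X_t-\E[z_tX_t]$. This is a function of $(X_t,z_t)$ and is thus uncorrelated with $g_t^\perp(\theta_0)$. Consequently $(v',0,\ldots,0)\,\Omega_P(\theta,\theta_0)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cone}]
Let $\He_i$ be the monic Hermite polynomials. A fixed unit triangular combination of the blocks $2,\ldots,L$ replaces each power by $\He_i$, up to terms of degree zero and one. This leaves $Q_T$ unchanged. Because $\E[Ru_t]=\E[z_t^*(\theta)Ru_t]=0$, block $i$ of $\psi_T$ becomes $\E[\He_i(b'u_t)Ru_t]$. When $X_t$ is Gaussian and independent of $r_t$, the second expression in \eqref{eq:IF} is $r_t$ times the residual from projecting $X_t^i$ on $(1,X_t)$. In the new basis, the blocks of $g_t^\perp(I_n)$ are thus $z_t\et$ and $\He_i(\varepsilon_{1t})\et$, and
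\begin{equation}\label{eq:herm}
\Omega_T(I_n)=\diag(1,2!,\ldots,L!)\otimes I_q .
\end{equation}
By rotation invariance, the same formula holds at every $\theta$ under $P^0$.

At $\theta=I_n[x]$, put $s=\sin\|x\|$, $c=\cos\|x\|$, $\tilde x=sx/\|x\|$ and $\zeta_t=x'\et/\|x\|$. Then $b'u_t=c\varepsilon_{1t}+s\zeta_t$ and $Ru_t=-\tilde x\varepsilon_{1t}+R_2\et$, where $R_2=I_q+O(\|x\|^2)$. The addition formula for Hermite polynomials gives
\[
\E[\He_i(b'u_t)Ru_t]=s^iR_2\,\E[\He_i(\zeta_t)\et]-ics^{i-1}\tilde x\,\E[\He_{i-1}(\zeta_t)].
\]
This is $\Phi(x)+O(\|x\|^3)$ for $i=2$ and $O(\|x\|^3)$ for $i\ge3$. The first block is $-\rho_T\tilde x$. Hence
\begin{equation}\label{eq:exp}
\psi_T(I_n[x])=\big(-\rho_Tx',\,\Phi(x)',\,0,\ldots,0\big)'+O(\|x\|^3).
\end{equation}

Since $J_T\le Q_T(I_n)=O(1)$, any minimizer satisfies $\sqrt T\|\psi_T\|=O(1)$. The first block and $\sqrt T\rho_T\to\infty$ force its direction to approach $\pm(1,0,\ldots,0)'$, so we may write it as $I_n[x]$ with $x\to0$. By homogeneity, $\|\Phi(x)\|\ge\|x\|^2/C$, and the second block gives $x=O(T^{-1/4})$. For $x=T^{-1/4}v$ with $v$ bounded, \eqref{eq:herm}, \eqref{eq:exp} and $T^{1/4}\rho_T\to0$ imply
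\[
Q_T(I_n[x])=\big\|\xi^\circ+(0,\Phi(v)'/\sqrt2,0,\ldots,0)'\big\|^2+o(1)
\]
uniformly, where $\xi^\circ\sim N(0,I_k)$. The leading term is also minimized at a bounded $v$. The $d$ coordinates outside the second block contribute $\chi^2_d$. Since $\Phi(\R^q)$ is a cone, the second block contributes the stated squared distance.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
For the upper bound, let $P_T\in\cP_0$ satisfy (A) at $\theta_T$, with first column $b_T$. Along a rotation from $b_T$ to $-b_T$, the quantity $b'\Sigma_u^{-1}b_T$ changes sign. By Lemma~\ref{lem:sing}, Lemma~\ref{lem:half} therefore applies to every realization of $(\cG_T^\circ,\Omega_T)$ at $\vartheta=\theta_T$. Together with \eqref{eq:indep}, this gives $\Pr(J^\circ(\xi^\circ)>x)\le1-F_*(x)$ for all $x$. Lemma~\ref{lem:approx}(iii) and the continuity of $F_*$ transfer the bound to $J_T$ in the limit.

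For the lower bound, take $y_t=u_t$ in Proposition~\ref{prop:cone}. Write $x=(x_1,x_{-1}')'$. For $\epsilon\in(0,1]$, we choose $\et$ such that
\begin{equation}\label{eq:third}
\E[(x'\et)^3]=\tau\big(x_1^3+3\epsilon x_1\|x_{-1}\|^2\big).
\end{equation}
To do so, multiply the $N(0,I_q)$ density by $1+\tau h_\epsilon$, where $h_\epsilon$ is a polynomial of degree at most three on the unit ball and zero outside. The monomials are linearly independent on the ball, so $h_\epsilon$ can be chosen to leave the moments of order at most two unchanged and to produce \eqref{eq:third}. It is affine in $\epsilon$ and hence uniformly bounded. The kernel $\Omega_P$ is a continuous function of finitely many moments. For a small fixed $\tau>0$ and all large $T$, we thus obtain a density and a DGP in $\cP_0$.

By \eqref{eq:third}, $\Phi(x)=\tau(x_1^2+\epsilon\|x_{-1}\|^2,\ 2\epsilon x_1x_{-1}')'$, which is nonzero for $x\ne0$. Its image contains the positive first axis and lies in $\{v:v_1\ge0,\ \|v_{-1}\|\le\sqrt\epsilon\,v_1\}$. As $\epsilon\to0$, the limit in Proposition~\ref{prop:cone} therefore converges to $\chi^2_d+\|N\|^2-\max\{N_1,0\}^2$, which has distribution function $F_*$.
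\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
\emph{Part (i).} Let $P_T\in\mathcal N$ with true value $\theta_T$. Let $\Delta^\circ$ and $S^\circ(\cdot)$ be computed from $J^\circ(\cdot)$. Fix $\epsilon\in(0,1-\alpha)$, and let $c^\circ$ be the $(1-\alpha-\epsilon)$-quantile of $S^\circ(\xi)$ under $\Pr_\xi$. Lemma~\ref{lem:approx}(iii) and the uniform continuity of $F_d$ give $\Delta_{\theta_T}-\Delta^\circ\to0$. Hence $S_{\theta_T}(\cdot)-S^\circ(\cdot)\to0$ uniformly on bounded sets. Using a ball of $\Pr_\xi$-probability $1-\epsilon$ for the quantile, we obtain for all large $T$
\[
c(\theta_T)\ge c^\circ-\epsilon,\qquad\Delta_{\theta_T}\ge\Delta^\circ-\epsilon,\qquad S_{\theta_T}(\xi_{\theta_T})\le S^\circ(\xi^\circ)+\epsilon .
\]
With probability tending to one, $\varphi_T=1$ therefore implies
\[
S^\circ(\xi^\circ)>t^\circ:=\clip(c^\circ+\Delta^\circ)-3\epsilon .
\]
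By \eqref{eq:indep}, the probability of this event given $J^\circ(\cdot)$ is $p^\circ:=\Pr_\xi(S^\circ(\xi)>t^\circ)$. There are two cases.

If $\Delta^\circ\le3\epsilon$, then $t^\circ\ge c_d-3\epsilon$ and $S^\circ(\xi)\le J^\circ(\xi)+3\epsilon\|\xi\|^2$. Splitting according to whether $\|\xi\|^2\le\epsilon^{-1/2}$ and using the definition of $\Delta^\circ$ gives
\[
p^\circ\le\big[1-F_d(c_d-3\epsilon-3\sqrt\epsilon)\big]+3\epsilon+\big[1-F_k(\epsilon^{-1/2})\big].
\]

If $\Delta^\circ>3\epsilon$, then $t^\circ\ge\min\{c^\circ,\bar c-3\epsilon\}$, so that
\[
p^\circ\le\max\big\{\alpha+\epsilon,\ \Pr\nolimits_\xi(S^\circ(\xi)>\bar c-3\epsilon)\big\}.
\]
Under (a), $S^\circ(\xi)\le\|\xi\|^2$ bounds the last probability by $1-F_k(c_k-3\epsilon)$. Under (b), $S^\circ(\xi)\le J^\circ(\xi)+\ell_T\|\xi\|^2$. Lemmas~\ref{lem:half} and~\ref{lem:sing} then bound it by $[1-F_*(c_*-4\epsilon)]+[1-F_k(\epsilon/\ell_T)]$.

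All these bounds are nonrandom and tend to $\alpha$ as first $T\to\infty$ and then $\epsilon\to0$.

\smallskip
\emph{Part (ii).} We have $c_d\le t_\theta\le\bar c$ and $S_\theta(\xi_\theta)\ge J_T$ for every $\theta$. The last inequality is an equality at a minimizer of $Q_T$.

\smallskip
\emph{Part (iii).} Write $\eta=\eta_T(P_T)$. Then $\ell_T^{-1/2}=o(\eta)$, $\eta\to\infty$ and $\eta\le C\sqrt T$. We first show that, for every $M<\infty$,
\begin{equation}\label{eq:claim}
\sup\{\Delta_\theta:\ Q_T(\theta)\le M/\ell_T\}\to0\quad\text{almost surely},
\end{equation}
where the supremum of the empty set is zero. For such $\theta$, Lemma~\ref{lem:approx}(ii) gives $\sqrt T\|\psi_T(\theta)\|=o(\eta)$. Hence $\sigma:=\sigma_{P_T}(\theta)$ satisfies $\sqrt T\sigma^2\ge\eta/2$ for large $T$. Let $H:=\hat\Omega_T(\theta)^{-1/2}G_T(\theta)$, and let $M_H:=I_k-H(H'H)^{-1}H'$, an orthogonal projection of rank $d$. For $\xi$ in a bounded set, put $x:=-T^{-1/2}(H'H)^{-1}H'\xi$. Then $\|x\|\le C/(\sqrt T\sigma)\le CT^{-1/4}\eta^{-1/2}$, and therefore
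\[
\|x\|/\sigma\le C/\eta\to0,\qquad\sqrt T\|x\|^2\le C/\eta\to0,\qquad\ell_T^{-1/2}\|x\|=o(\eta^{1/2}T^{-1/4})=o(1).
\]
The first bound shows that $\theta[x]\in\Theta$. The other two, Lemma~\ref{lem:approx} and $\|\xi_\theta\|^2\le M/\ell_T$ give
\begin{align*}
\cG_\theta(\theta[x];\xi)&=\cG_T(\theta)+\sqrt TG_T(\theta)x+\hat\Omega_T(\theta)^{1/2}(\xi-\xi_\theta)+O\big(\sqrt T\|x\|^2+\ell_T^{-1/2}\|x\|\big)\\
&=\hat\Omega_T(\theta)^{1/2}M_H\xi+o(1).
\end{align*}
Thus $J_\theta(\xi)\le\|M_H\xi\|^2+o(1)$, uniformly in these $\theta$ and in bounded $\xi$. Since $\|M_H\xi\|^2\sim\chi^2_d$ under $\Pr_\xi$, \eqref{eq:claim} follows.

Given $\epsilon>0$, choose $\epsilon_1\in(0,\epsilon/2)$ so small that
\[
\big[1-F_d(c_d+\epsilon/4)\big]+\epsilon_1+\big[1-F_k(\epsilon/(4\epsilon_1))\big]\le\alpha .
\]
Suppose that $J_T>c_d+\epsilon$, and take any $\theta$. If $\Delta_\theta\le\epsilon_1$, the left-hand side above bounds $\Pr_\xi(S_\theta(\xi)>c_d+\epsilon/2)$. Hence $c(\theta)\le c_d+\epsilon/2$ and $t_\theta\le c_d+\epsilon<J_T\le S_\theta(\xi_\theta)$. If $\Delta_\theta>\epsilon_1$ and $T$ is large, then \eqref{eq:claim} with $M=\bar c/\epsilon_1$ gives $Q_T(\theta)>\bar c/(\epsilon_1\ell_T)$. Hence $S_\theta(\xi_\theta)\ge\lambda_\theta Q_T(\theta)>\bar c\ge t_\theta$. Every $\theta$ is rejected, so $\varphi_T=1$.
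\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $e_0:=\inf_Te(\theta_T)$. By \eqref{eq:sT}, $\sigma_{\min}(G_T)\ge s_T$ at every $\theta$ with first column $\pm b_T$. In particular, $s_T\le C$. Since $G_T$ and $e$ are uniformly Lipschitz, there is a constant $c_0>0$ such that $\|Rb_T\|\le c_0s_T$ implies $\sigma_{\min}(G_T(\theta))\ge s_T/2$ and $e(\theta)\ge e_0/2$. For all other $\theta$, $\|\psi_T(\theta)\|\ge c_0s_T^2$. Hence $\eta_T(P_T)\ge\sqrt Ts_T^2/C$, and Proposition~\ref{prop:main}(iii) applies.

Because $J_T=O(1)$, \eqref{eq:sT} shows that $Q_T$ has a minimizer $\theta_T[x]$ with $\|x\|\le C/(\sqrt Ts_T)$. On such balls $\sqrt T\|x\|^2\to0$, so that $Q_T(\theta_T[x])=\|\xi^\circ+\sqrt THx\|^2+o(1)$ wherever either side is bounded, with $H=\Omega_T(\theta_T)^{-1/2}G_T(\theta_T)$. The minimizer of this quadratic lies in such a ball as well. Thus $J_T=\|M_H\xi^\circ\|^2+o(1)\Rightarrow\chi^2_d$. Since $F_d$ is continuous, parts (ii) and (iii) give $\Pr(\varphi_T\ne\mathbf 1\{J_T>c_d\})\to0$. By definition, this carries over to contiguous sequences.
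\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:omni}]
Let $\E_v$ denote expectation over $v\sim N(0,I_2)$. Then
\[
W_T=\min_\theta\E_v\|\hat U_T(\theta,v)\|^2,\qquad\hat U_T(\theta,v):=\frac1T\sum_{t=1}^TR\hat u_t\exp\{\mathrm i(v_1\hat z_t^*(\theta)+v_2z_t)\}.
\]
Define $U_T$ in the same way without hats. The proof of Lemma~\ref{lem:approx} shows that $T^{-1}\sum_t\|\hat u_t-u_t\|^2=O_p(T^{-1})$ and $\hat\Sigma_u-\Sigma_u=O_p(T^{-1/2})$ along any sequence in $\cP$. The Cauchy--Schwarz inequality then gives $\sup_\theta\|\hat U_T-U_T\|\le(1+|v_1|)O_p(T^{-1/2})$. Under (A), $U_T(\theta_0,v)$ is an i.i.d.\ average with mean zero and second moment at most $C/T$. Hence $TW_T=O_p(1)$, which proves the first claim.

For fixed $P$, the uniform law of large numbers in $\theta$ and dominated convergence in $v$ show that $W_T$ converges in probability to $\min_\theta\E_v\|\E[U_T(\theta,v)]\|^2$. If this minimum is zero, then for some $\theta$ we have $\E[Ru_t\exp\{\mathrm i(v_1z_t^*(\theta)+v_2z_t)\}]=0$ for all $v$. Uniqueness of Fourier transforms then implies (A). The limit is therefore positive for $P\notin\cP_0$.
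\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:imposs}]
\emph{Step 1: a limit experiment.} For a cubic form $\kappa$ on $\R^n$, let $H_\kappa:=\kappa-\frac12\sum_j\partial_j^2\kappa$ be the associated Hermite polynomial. Let $\mathcal H\subset L^2(P^0)$ be the finite-dimensional space of functions $h(y,z)=z\,v'y+H_\kappa(y)$, $v\in\R^n$. Given $h\in\mathcal H$, take functions $h_T\to h$ in $L^2(P^0)$ with mean zero and $|h_T|\le T^{1/4}$. Let $(y_t,z_t)$ be i.i.d.\ with density $1+T^{-1/2}h_T$ relative to $P^0$. This is a VAR with $A_i=0$ and $\nu=\E y_t$. All its moments converge to those of $P^0$, so it belongs to $\cP$ for large $T$. Its log-likelihood ratio is $T^{-1/2}\sum_th(y_t,z_t)-\|h\|^2/2+o_p(1)$ under $P^0$.

Pass to a subsequence along which $\phi_T$ and the normalized sums of a basis of $\mathcal H$ converge jointly in distribution under $P^0$. By Le Cam's third lemma (van der Vaart, 1998, Theorems 6.6 and 15.1), there is a measurable $\phi:\mathcal H\to[0,1]$ such that, for every $h$ and every choice of $h_T$,
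\[
\E[\phi_T]\to\Pi(h):=\E[\phi(h+N)],
\]
where $N$ is standard normal on $\mathcal H$. The function $\Pi$ is 1-Lipschitz.

\emph{Step 2: $\Pi(h)=\alpha$ if $Rv=0$ and $R\nabla\kappa(b)=0$ for some $\theta=(b,R')$.} Use the coordinates $X=b'y$ and $r=Ry$. Then $\kappa$ has no term $X^2r_j$. Thus $h$ is a finite sum of products $f_1(X,z)f_2(r)$, where each $f_2$ is a Hermite polynomial of degree 0, 2 or 3, so that $\E_{P^0}[f_2(r)r]=0$. Approximate each factor in $L^2$ by bounded functions, preserving these finitely many linear constraints. After centering, and letting the approximation improve slowly, we obtain admissible $h_T$ with $\E_{P^0}[h_Tr\mid X,z]=0$. Under the tilted law, $\E[r\mid X,z]=0$. In particular, $r$ has mean zero and is uncorrelated with $X$. Hence $Ru_t=r_t$, and $z_t^*(\theta)$ is the standardized $X_t$. So (A) holds, and $\Pi(h)=\alpha$ by hypothesis.

\emph{Step 3: analytic continuation.} Fix $\gamma>0$. For $\tau>0$ and $s\in\R$, let $\kappa(y)=\tau y_2^3+sy_1^2y_2$ and
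\[
h_{\tau,s}:=\gamma zy_1+H_\kappa(y)=\gamma zy_1+\tau(y_2^3-3y_2)+s(y_1^2-1)y_2 .
\]
If $s<0$, then $R\nabla\kappa(b)=0$ at $b=(b_1,b_2,0,\ldots,0)'$ with $b_1>0$ and $b_2^2=-s/(3\tau-3s)$. Step 2 gives $\Pi(\gamma z\,b'y+H_\kappa)=\alpha$. As $\tau\to\infty$ we have $b_2\to0$, and hence $\Pi(h_{\tau,s})\to\alpha$ for every $s<0$.

The three summands of $h_{\tau,s}$ are orthogonal, and $\|(y_1^2-1)y_2\|^2=2$. Integrating out all other coordinates gives $\Pi(h_{\tau,s})=\E[\bar\phi_\tau(\sqrt2s+N_1)]$ with $\bar\phi_\tau:\R\to[0,1]$ and $N_1\sim N(0,1)$. Along some sequence $\tau_j\to\infty$, the functions $\bar\phi_{\tau_j}$ converge weak-$*$ in $L^\infty(\R)$ to some $\bar\phi$. Then $\Pi(h_{\tau_j,s})\to\E[\bar\phi(\sqrt2s+N_1)]$ for every $s$. This limit is real-analytic in $s$ and equals $\alpha$ for $s<0$, so it equals $\alpha$ everywhere. Consequently, for every $\gamma$ there is $\tau>0$ with $\Pi(h_{\tau,\gamma})\le\alpha+\epsilon$.

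\emph{Step 4: power of the projection test at $h_{\tau,\gamma}$.} The function $h_{\tau,\gamma}$ is orthogonal to all polynomials in $y$ of degree at most two. Hence $\E y_t$ and $\Sigma_u-I_n$ are $o(T^{-1/2})$. By Gaussian integration by parts, the first two blocks of $\sqrt T\psi_T(\theta)$ converge uniformly to $\gamma R(1,0,\ldots,0)'$ and $2R\nabla\kappa(b)$. If $b_1^2\le3/4$, the first has norm at least $\gamma/2$. Otherwise, the vector $(-b_2,b_1,0,\ldots,0)'$ is orthogonal to $b$ and has norm at most one, so
\[
2\|R\nabla\kappa(b)\|\ge2|b_1|\big(3\tau b_2^2+\gamma(b_1^2-2b_2^2)\big)\ge\gamma/3 .
\]
Thus $\liminf_T\inf_\theta\sqrt T\|\psi_T(\theta)\|\ge\gamma/3$ for every $\tau$. The limits of $\hat\Omega_T$ and of the law of $\cG_T-\sqrt T\psi_T$ are those under $P^0$ and do not depend on $(\gamma,\tau)$. We may therefore first choose $\gamma$ such that $\liminf_T\Pr(J_T>c_k)\ge1-\epsilon$ for all $\tau$, and then choose $\tau$ as in Step 3.
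\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Let $m(w)$ collect the products $zu_j$ and the monomials in $u$ of degrees $2,\ldots,L+1$. Set $\mu_T:=\E[m(w_t)]$ and $\hat\mu_T:=T^{-1}\sum_tm(\hat w_t)$. These vectors contain $\Sigma_u$ and $\hat\Sigma_u$. The moments $g_t(\theta)$ are linear in $m(w_t)$, with coefficients that are smooth in $(\theta,\Sigma_u)$. Hence there is a smooth function $\Psi$, the same for all DGPs, with
\[
\psi_T(\theta)=\Psi(\theta,\mu_T),\qquad\cG_T(\theta)=\sqrt T\,\Psi(\theta,\hat\mu_T).
\]
By (T), $\mu_T$ stays in a compact subset of the domain of $\Psi$. Write $\dot m=\partial m/\partial u'$ and define
\begin{align*}
\chi_t&:=m(w_t)-\mu_T-\E[\dot m(w_t)]u_t,\\
\hat\chi_t&:=m(\hat w_t)-\hat\mu_T-\frac1T\sum_{s=1}^T\dot m(\hat w_s)\big(Y_{s-1}'\hat\Gamma^{-1}Y_{t-1}\big)\hat u_t .
\end{align*}
In the coordinates that correspond to $\Sigma_u$, the last terms vanish, by $\E u_t=0$ and by the normal equations. Let $\Psi_\mu=\partial\Psi/\partial\mu'$. By the chain rule, \eqref{eq:gperp} equals $\Psi_\mu(\theta,\mu_T)\chi_t$, and \eqref{eq:ghat} minus its sample mean equals $\Psi_\mu(\theta,\hat\mu_T)\hat\chi_t$. With $V_T:=\E[\chi_t\chi_t']$ and $\hat V_T:=T^{-1}\sum_t\hat\chi_t\hat\chi_t'$, we obtain
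\[
\Omega_T(\theta,\vartheta)=\Psi_\mu(\theta,\mu_T)V_T\Psi_\mu(\vartheta,\mu_T)',\qquad
\hat\Omega_T(\theta,\vartheta)=\Psi_\mu(\theta,\hat\mu_T)\hat V_T\Psi_\mu(\vartheta,\hat\mu_T)'.
\]
H\"older's inequality gives $\E\|\chi_t\|^{2+\delta}\le C$. The first sentence of the lemma follows.

By (T)(i) and (ii), $\E\|Y_t\|^{2(L+1)}\le C$ and $\hat\Gamma-\E[Y_tY_t']=o_p(1)$. The matrix $\E[Y_tY_t']$ is positive definite and continuous in $(\nu,\mathbf A,\Sigma_u)$, which range over a compact set. Hence $\hat\Gamma^{-1}=O_p(1)$, and $\hat u_t=u_t-D_TY_{t-1}$ with $D_T=O_p(T^{-1/2})$. Because the VAR contains an intercept, the sample means $\bar u$ of $u_t$ and $\bar Y$ of $Y_{t-1}$ satisfy $D_T\bar Y=\bar u$ and $\bar Y'\hat\Gamma^{-1}Y_{t-1}=1$.

Since $w_t$ is independent of $Y_{t-1}$, the average of $(\dot m(w_t)-\E\dot m(w_t))\otimes Y_{t-1}$ is a martingale average of order $O_p(T^{-1/2})$. Expanding the polynomials $m(\hat w_t)$ and $\dot m(\hat w_t)$ in powers of $D_TY_{t-1}$ now gives
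\[
Z_T:=\sqrt T(\hat\mu_T-\mu_T)=\frac1{\sqrt T}\sum_{t=1}^T\chi_t+o_p(1),\qquad\frac1T\sum_{t=1}^T\|\hat\chi_t-\chi_t\|^2=o_p(1).
\]
Pass to a subsequence with $\mu_T\to\mu$ and $V_T\to V$. Lyapunov's central limit theorem and the law of large numbers give $(Z_T,\hat V_T)\Rightarrow(V^{1/2}\zeta,V)$ with $\zeta$ standard normal. By Skorokhod's representation theorem, we may take this convergence to be almost sure. Define
\[
\cG_T^\circ(\theta):=\sqrt T\psi_T(\theta)+\Psi_\mu(\theta,\mu_T)V_T^{1/2}\zeta .
\]
Parts (i) and (ii) follow from the smoothness of $\Psi$ and the mean value theorem.

For part (iii), $\psi_T(\theta_T)=0$ implies that $\xi^\circ$ is bounded, and (i) gives $\xi_{\theta_T}-\xi^\circ\to0$. The two versions of $\cG_{\theta_T}(\theta;\xi)$ then differ by $o(1)$, uniformly in $\theta$ and in bounded $\xi$. Both minima in \eqref{eq:cond} are at most $\|\xi\|^2$, so both versions are bounded at either minimizer. At those points the two quadratic forms differ by $o(1)$, and hence so do the minima. The last claim follows because $(J^\circ)^{1/2}$ is 1-Lipschitz.
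\end{proof}

\end{document}
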